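\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathrm H}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calY}{\mathcal Y}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\ssu}{\mathrm{ssu}}
\newcommand{\sab}{\mathrm{sab}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rd}{\ensuremath{(\mathrm R_d)}}
\DeclareMathOperator{\inv}{inv}
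\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cores}

\begin{document}

\title[Obstructions that come from the base]{Period of fibrations and Brauer--Manin obstructions that come from the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Z$ be a fibration of smooth projective varieties over a number field. Nakahara showed that Brauer classes of order prime to the index $d$ of the generic fiber are irrelevant to the Hasse principle for $X$, provided that $Z$ satisfies weak approximation and that the fibers are torsors under abelian varieties or satisfy a condition on zero-cycles. We prove, with no hypothesis on $Z$, that the prime-to-$d$ obstruction on $X$ is exactly the one coming from $Z$. We prove the same when the fibers are homogeneous spaces of arbitrary connected algebraic groups, with arbitrary stabilizers. There $d$ is the period of the generic fiber, multiplied by the number of components of a stabilizer, and in one case by $2$. None of these factors can be omitted. We also determine exactly the bases over which Nakahara's conclusion holds.
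\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$, with set of places $\Omega$ and ring of adeles $\A$. Call a variety \emph{nice} if it is smooth, projective and geometrically integral. For a nice $k$-variety $X$ and a subset $B\subseteq\Br(X)$, the Brauer--Manin set
\[
X(\A)^B=\Big\{\{P_v\}\in X(\A)\ \Big|\ \sum_{v\in\Omega}\inv_v\calA(P_v)=0\text{ for all }\calA\in B\Big\}
\]
is closed in the compact space $X(\A)$ and contains $X(k)$. For positive integers $n$ and $d$, write $n\mid d^\infty$ if every prime factor of $n$ divides $d$. A torsion abelian group $B$ is the direct sum of its $d$-primary part $B[d^\infty]$ and its prime-to-$d$ part $B[d^\perp]$. The following question of Nakahara \cite[Question 1.3]{Nak} asks which primes can be ignored in deciding whether there is an obstruction.

\begin{question}\label{q1}
For which $X$ and $d$ does the implication
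\begin{equation}\label{norole}
X(\A)^B\neq\emptyset\implies X(\A)^{B+\Br(X)[d^\perp]}\neq\emptyset
\end{equation}
hold for every subgroup $B\subseteq\Br(X)$?
\end{question}

Creutz and Viray \cite{CV} proved \eqref{norole} for torsors of order $d$ under abelian varieties. In an appendix to their paper, Skorobogatov proved it for Kummer varieties and $d=2$, building on \cite{SZ}.

Nakahara treated fibrations. By a \emph{fibration} we mean a dominant morphism $\pi\colon X\to Z$ of nice $k$-varieties whose generic fiber $X_\eta$ is geometrically integral. The index $\ind(X_\eta)$ is the least positive degree of a zero-cycle on $X_\eta$. A nice variety $W$ satisfies (ZC) if, over every extension field $F$ with $W(F)\ne\emptyset$, each zero-cycle of degree one is rationally equivalent to an $F$-point. Assuming that $Z$ satisfies weak approximation, Nakahara proved \eqref{norole} in two cases \cite[Theorems 1.4 and 1.5]{Nak}: when the general fibers satisfy (ZC) and $d=\ind(X_\eta)$, and when $X_\eta$ is a torsor of order $d$ under an abelian variety. To our knowledge these remain the most general results for fibrations; see \cite{Vir} for a survey.

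Over an arbitrary base one cannot expect \eqref{norole}, since classes pulled back from $Z$ may obstruct. Creutz and Viray already found that Brauer classes of unexpected order can be needed on a conic bundle over an elliptic curve \cite[Theorem 6.5]{CV}. We therefore ask whether this is the only thing that goes wrong.

\begin{question}\label{q2}
Say that a fibration $\pi\colon X\to Z$ satisfies \Rd{} if
\begin{equation}\label{formula}
\pi\big(X(\A)^{B+\Br(X)[d^\perp]}\big)=\pi\big(X(\A)^B\big)\cap Z(\A)^{\Br(Z)[d^\perp]}
\end{equation}
for every subgroup $B\subseteq\Br(X)$. Which fibrations satisfy \Rd?
\end{question}

The inclusion $\subseteq$ in \eqref{formula} always holds. For $Z=\Spec k$ we recover Question \ref{q1}.

\subsection{Main results}
Say that a nice variety $W$ over a number field satisfies (BZC) if the following holds for every completion $F$ with $W(F)\neq\emptyset$: for each zero-cycle $D$ of degree one on $W_F$ there is $R\in W(F)$ with $\calA(R)=\calA(D)$ for all $\calA\in\Br(W_F)$. This condition is weaker than (ZC); see Example \ref{exBZC}.

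\begin{thm}\label{main}
Let $\pi\colon X\to Z$ be a fibration whose fibers over the closed points of a dense open subset of $Z$ satisfy \textup{(BZC)}. If $\ind(X_\eta)\mid d^\infty$, then $\pi$ satisfies \Rd.
\end{thm}

Our principal result treats all homogeneous spaces, and replaces the index by a smaller invariant. For a smooth geometrically integral variety $Y$ over a field $K$, let the \emph{period} $\per(Y)$ be the least common multiple of the orders of those $K$-torsors under semi-abelian varieties that have a point over $K(Y)$. This is the generic period of \cite{Wit}. It is a stable birational invariant, and it divides the index \cite[Proposition 2.1]{Wit}. For a torsor of order $m$ under an abelian variety of dimension $g$, we have $m\mid\per(Y)\mid\ind(Y)\mid m^{2g}$. A torsor under a simply connected semisimple group has period $1$, whatever its index, by \cite[Lemma 3.1.1]{Wit}.

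\begin{thm}\label{main2}
Let $\pi\colon X\to Z$ be a fibration. Suppose that $X_\eta$ is stably birational to a homogeneous space of a connected algebraic group $G$ over $k(Z)$, not necessarily linear. Let $c$ be the number of connected components of a geometric stabilizer, and let $d$ be a positive integer with
\[
c\cdot\per(X_\eta)\mid d^\infty .
\]
If $k$ has a real place and $G$ is neither linear nor commutative, suppose also that $d$ is even. Then $\pi$ satisfies \Rd.
\end{thm}

No finiteness of Tate--Shafarevich groups is assumed. The next statement is immediate from \eqref{formula}.

\begin{cor}\label{cormain}
Let $\pi$ and $d$ be as in Theorem \ref{main} or Theorem \ref{main2}.
\begin{enumerate}
\item We have $X(\A)^{\Br(X)}\ne\emptyset$ if and only if $X(\A)^{\Br(X)[d^\infty]+\pi^*\Br(Z)}\neq\emptyset$.
\item If $Z(\A)^{\Br(Z)[d^\perp]}=Z(\A)$, then \eqref{norole} holds for every $B$.
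\end{enumerate}
\end{cor}

Weak approximation forces $Z(\A)^{\Br(Z)}=Z(\A)$, so (2) contains both of Nakahara's theorems. It also applies whenever $\Br(Z)$ is $d$-primary modulo constants, with no information about $Z(k)$. For instance, $Z$ may be any smooth complete intersection of dimension at least $3$.

The remaining theorems concern sharpness. The first identifies the condition on the base that Nakahara's conclusion really requires.

\begin{thm}\label{base}
Let $d>1$, and let $Z$ be a nice $k$-variety with $Z(\A)\neq\emptyset$. The following are equivalent.
\begin{enumerate}
\item The projection $Z(\A)^{\Br(Z)[d^\perp]}\to\prod_{v\nmid\infty}Z(k_v)$ is surjective.
\item For every fibration $X\to Z$ satisfying \Rd{} with $\ind(X_\eta)\mid d^\infty$, the implication \eqref{norole} holds for every $B$.
\item For every fibration $X\to Z$ with $\ind(X_\eta)=d$ whose general fibers satisfy \textup{(ZC)}, the implication \eqref{norole} holds for $B=0$.
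\end{enumerate}
\end{thm}

One might hope that \Rd{} holds with $d=\ind(X_\eta)$ for all rationally connected fibers, or at least for all homogeneous ones. This fails over every number field and at every prime.

\begin{thm}\label{counter}
Let $k$ be any number field and $\ell$ any prime. There is a homogeneous space $Y$ of some $\SL_n$ over $k$, whose geometric stabilizer is an extension of a commutative $\ell$-group by a torus, such that a nice compactification $X$ of $Y$ satisfies
\[
\ind(X)=1,\qquad X(\A)\neq\emptyset,\qquad X(\A)^{\Br(X)[\ell^\infty]}=\emptyset .
\]
\end{thm}

Homogeneous spaces of index one with a Brauer--Manin obstruction were found by Linh and by Linh and Wang \cite{Linh,LW}. Theirs have finite noncommutative stabilizers, and the obstruction is transcendental. In Theorem \ref{counter} the component group is commutative and the obstruction is algebraic.

Thus the factor $c$ cannot be omitted from Theorem \ref{main2}. Neither can the period, as the classical counterexamples to the Hasse principle for torsors under tori show. An example of Borovoi, Colliot-Th\'el\`ene and Skorobogatov shows that the parity condition is needed too; see Example \ref{real}.

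Nakahara's proofs use weak approximation to move an adelic point into a fiber over a rational point, and then apply reciprocity on that fiber. We use no rational points of $Z$. We attach to each prime-to-$d$ class on $X$ a class on $Z$, and move each local point inside its own fiber until the two classes agree. In Theorem \ref{main} the move is made with Nakahara's zero-cycle. In Theorem \ref{main2} it combines Borovoi's d\'evissage of homogeneous spaces \cite{Bor96,BCS} with the multiplication maps of Creutz and Viray.

\subsection{Applications}
Since the base is arbitrary, we may enlarge it and so reach fibers of other kinds.

\begin{cor}\label{surfaces}
Let $\pi\colon X\to Z$ be a fibration whose generic fiber is a geometrically rational surface of index greater than $1$. If $\ind(X_\eta)\mid d^\infty$, then $\pi$ satisfies \Rd.
\end{cor}

Index one must be excluded. The del Pezzo surface $w^2=34(x^4+y^4+z^4)$ over $\Q$ has points of degrees $2$ and $3$ and a Brauer--Manin obstruction; see \cite[\S2.3]{CV}.

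\begin{cor}\label{quotients}
Let $\pi\colon X\to Z$ be a fibration whose generic fiber is birational to $Y/\Gamma$, where $Y$ is a torsor of order $m$ under an abelian variety and $\Gamma$ is a finite group scheme acting faithfully on the variety $Y$. If $m|\Gamma|\mid d^\infty$, then $\pi$ satisfies \Rd.
\end{cor}

For $Z=\Spec k$ and $|\Gamma|=2$ this includes Skorobogatov's theorem on Kummer varieties.

\section{Proof of Theorem \ref{main}}\label{sec2}

For a smooth integral variety $U$ over a field of characteristic zero, let $\Br_\nr(U)\subseteq\Br(U)$ be the Brauer group of a smooth compactification. It is a stable birational invariant. It is functorial for all morphisms of smooth integral varieties and for extensions of the ground field. If $X$ is nice over $k$ and $\calA\in\Br(X)$, then for almost all $v$ the class $\calA$ vanishes on $X(F)$ for every finite extension $F/k_v$. For these facts and for corestriction we refer to \cite{CS}. We also use the following converse.

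\begin{thm}[{Harari \cite[Th\'eor\`eme 2.1.1]{Har}}]\label{harari}
Let $U$ be a smooth geometrically integral $k$-variety. If $\calA\in\Br(U)$ vanishes on $U(k_v)$ for almost all $v$, then $\calA\in\Br_\nr(U)$.
\end{thm}

Both main theorems rest on a local criterion.

\begin{lem}\label{criterion}
Let $\pi\colon X\to Z$ be a fibration. Suppose that for any classes $\calA_1,\dots,\calA_r\in\Br(X)[d^\perp]$ of prime power order there exist $\beta_1,\dots,\beta_r\in\Br(Z)[d^\perp]$ with the following property. For every finite subgroup $C\subseteq\Br(X)[d^\infty]$, every place $v$, and every $P$ in a dense subset of $X(k_v)$, there is $R\in X(k_v)$ with
\begin{equation}\label{move}
\begin{gathered}
\pi(R)=\pi(P),\qquad \calA(R)=\calA(P)\ \text{ for all }\calA\in C,\\
\calA_i(R)=\beta_i(\pi(P))\ \text{ for all }i.
\end{gathered}
\end{equation}
Then $\pi$ satisfies \Rd.
\end{lem}

\begin{proof}
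The pairs $(P,R)$ satisfying \eqref{move} form a compact subset of $X(k_v)^2$. Its first projection is closed and dense, so $R$ exists for every $P\in X(k_v)$.

Let $\{P_v\}\in X(\A)^B$ have image $\{z_v\}\in Z(\A)^{\Br(Z)[d^\perp]}$. Take classes $\calA_i$ as above and a finite subgroup $C\subseteq B[d^\infty]$. Applying \eqref{move} at every place gives an adelic point $\{R_v\}$ above $\{z_v\}$. It is orthogonal to $C$ because $\{P_v\}$ is, and to $\calA_i$ because $\{z_v\}$ is orthogonal to $\beta_i$. The fiber of $X(\A)$ above $\{z_v\}$ is compact, and each orthogonality condition is closed. Hence this fiber contains a point orthogonal to all of $B[d^\infty]+\Br(X)[d^\perp]=B+\Br(X)[d^\perp]$.
\end{proof}

\begin{lem}\label{transfer}
Let $\pi\colon X\to Z$ be a fibration, $M$ a zero-cycle on $X_\eta$, and $\calA\in\Br(X)$. Then $\tau(\calA):=\calA(M)\in\Br(k(Z))$ lies in $\Br(Z)$. Moreover, there is a dense open $Z_0\subseteq Z$ such that $\tau(\calA)(z)=\calA(M_z)$ for all $v$ and all $z\in Z_0(k_v)$, where $M_z$ is the specialization of $M$ to the fiber $X_z$.
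\end{lem}

\begin{proof}
Write $M=\sum n_jM_j$ with $M_j$ closed points. Choose $Z_0$ over which the closure $E_j$ of each $M_j$ is finite \'etale. Then $\tau(\calA)=\sum n_j\cores_{E_j/Z_0}(\calA|_{E_j})\in\Br(Z_0)$. Corestriction commutes with base change, so $\tau(\calA)(z)=\calA(M_z)$. For almost all $v$ this vanishes for every $z\in Z_0(k_v)$. Now apply Theorem \ref{harari}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be a zero-cycle of degree $m=\ind(X_\eta)$ on $X_\eta$. Choose $Z_0$ as in Lemma \ref{transfer}, so small that the closed fibers over it are nice and satisfy (BZC). Given $\calA_1,\dots,\calA_r$, let $N$ be an integer prime to $d$ that kills them. Choose $u_0$ with $u_0m\equiv1\pmod N$, and put $\beta_i=u_0\tau(\calA_i)$. Given $C$, choose $u$ with $u\equiv u_0\pmod N$ and $u\equiv0\pmod{|C|}$.

Consider the points $P\in X(k_v)$ that lie over $Z_0$ and have coordinates algebraic over $k$. They are dense, by the inverse function theorem applied to \'etale coordinates defined over $k$. For such $P$, the fiber over $z=\pi(P)$ is the base change of a closed fiber to a completion of its ground field. Apply (BZC) to the zero-cycle $(1-um)P+uM_z$ of degree one. We obtain $R\in X_z(k_v)$ with
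\[
\calA(R)=(1-um)\calA(P)+u\,\tau(\calA)(z)\qquad\text{for all }\calA\in\Br(X).
\]
This gives \eqref{move}, and Lemma \ref{criterion} applies.
\end{proof}

We record two formal properties for later use.

\begin{lem}\label{formal}
Let $\pi\colon X\to Z$ be a fibration.
\begin{enumerate}
\item Whether $\pi$ satisfies \Rd{} depends only on $Z$ and on the stable birational class of $X_\eta$.
\item Suppose that $\pi$ is a composite of fibrations $X\to Z'\to Z$, that $X\to Z'$ satisfies \Rd, and that $\Br(Z)[d^\perp]\to\Br(Z')[d^\perp]$ is surjective. Then $\pi$ satisfies \Rd.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), by resolution of singularities it is enough to compare $\pi$ with $\pi\circ f$, where $f\colon X'\to X$ is a birational morphism of nice varieties or a projection $X\times\PP^r\to X$. Then $f^*$ is an isomorphism on Brauer groups. The map $X'(k_v)\to X(k_v)$ is surjective, since its image is compact and dense. Hence $f(X'(\A)^{f^*B})=X(\A)^B$ for all $B$, which gives (1).

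For (2), let $\{P_v\}\in X(\A)^B$ have image in $Z(\A)^{\Br(Z)[d^\perp]}$. Its image in $Z'(\A)$ is then orthogonal to $\Br(Z')[d^\perp]$, and we apply \eqref{formula} to $X\to Z'$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

In this section all fields have characteristic zero, and a bar denotes base change to an algebraic closure. For a linear algebraic group $H$, let $\widehat H$ be the character group of $\overline H$, and let $H_1\subseteq H$ be the intersection of the kernels of these characters. If $H$ is connected, then $H_1$ is a connected extension of a semisimple group by a unipotent group.

A connected algebraic group $G$ has a largest connected linear subgroup $G^\lin$, and $G/G^\lin$ is an abelian variety. Put $G^\ssu=(G^\lin)_1$ and $G^\sab=G/G^\ssu$. The group $G^\sab$ is a semi-abelian variety. Call a homogeneous space of $G$ \emph{elementary} if $G=G^\ssu$ is simply connected and the geometric stabilizer is connected with no nontrivial character. We use two known results.

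\begin{thm}\label{inputs}\leavevmode
\begin{enumerate}
\item If $G$ is a connected linear group over an algebraically closed field and $H$ is a connected closed subgroup, then $\Br_\nr(G/H)=0$.
\item An elementary homogeneous space over a nonarchimedean local field has a rational point.
\end{enumerate}
\end{thm}

Part (1) is Bogomolov's theorem \cite{Bog} in the form of \cite[Th\'eor\`eme 5.1]{BDH}. Part (2) is due to Borovoi \cite[\S\S6--7]{Bor93}: the Springer class of the space is neutral, so the space is dominated by a $G$-torsor, and this torsor is trivial by Kneser's theorem.

\subsection{Reduction to a standard form}
Let $Y$ be a homogeneous space of a connected group $G$ over a field $K$, with geometric stabilizer $H$. Call $Y$ \emph{standard} if $G^\ssu$ is simply connected, $H$ is linear, and $H\cap\overline G{}^\ssu=H_1$. The inclusion $H_1\subseteq\overline G{}^\ssu$ holds for any linear $H$, since a linear subgroup of a semi-abelian variety is of multiplicative type. The next lemma is a variant of the reductions in \cite{Bor96,BCS}.

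\begin{lem}\label{standard}
Let $Y$ be a homogeneous space of a connected group $G$ whose geometric stabilizer has $c$ components. There is a torsor $Y'\to Y$ under a quasi-trivial torus such that $Y'$ is a standard homogeneous space of a connected group $G'$. The number of components of its geometric stabilizer divides $c$, and $G'$ is linear if $G$ is.
\end{lem}

\begin{proof}
Divide $G$ by the kernel of the action. Then $H$ meets the center of $\overline G$ trivially. So the adjoint representation is faithful on $H$, and $H$ is linear.

Let $U$ be the unipotent radical of $G^\lin$. Let $D$ be the simply connected cover of the derived group of $G^\lin/U$, and let $J$ be the connected center of $G/U$, a semi-abelian variety. By Rosenlicht's decomposition, $D\times J\to G/U$ is surjective, and its kernel $\mu$ is finite and central. Embed $\mu$ in a torus $T$. Then $(D\times J\times T)/\mu$ is an extension of $G/U$ by $T$. It contains $D$ as a normal subgroup with semi-abelian quotient. Replace $G$ by the pullback of this extension to $G$. Now $G^\ssu$ is simply connected, and the stabilizer has been replaced by an extension of itself by $\overline T$.

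Finally choose a finite extension $L/K$ and a point $y\in Y(L)$ whose stabilizer $H$ has generators $\chi_1,\dots,\chi_r$ of $\widehat H$ defined over $L$. Embed $H$ in $G_L\times\G_m^r$ by $h\mapsto(h,\chi_1(h),\dots,\chi_r(h))$. The quotient is a $G_L$-equivariant $\G_m^r$-torsor over $Y_L$. Its Weil restriction along $Y_L\to Y$ is a $G$-equivariant torsor $Y'\to Y$ under $Q=\Res_{L/K}\G_m^r$. The group $G'=G\times Q$ acts transitively on $Y'$. The stabilizer of a geometric point above $y$ is the graph of a homomorphism $\overline H\to\overline Q$ having the $\chi_i$ among its components. This homomorphism has kernel $\overline H_1$, so $Y'$ is standard.
\end{proof}

By Hilbert's Theorem 90, $Y'\to Y$ has a rational section and $Y'$ is stably birational to $Y$.

Suppose that $Y$ is standard. The image of $H$ in $\overline G{}^\sab$ does not depend on the geometric point, so it is defined over $K$. Let $S$ be the quotient of $G^\sab$ by this image. By Galois descent we have a quotient map
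\[
\phi\colon Y\longrightarrow V:=G^\ssu\backslash Y,
\]
where $V$ is a torsor under the semi-abelian variety $S$. The geometric fibers of $\phi$ are isomorphic to $\overline G{}^\ssu/H_1$. If $H$ is connected, then the fibers are elementary.

\subsection{Descent of Brauer classes}
Let $H$ be a linear group with $c$ components. Put $E=H/(H^\circ)_1$. Its identity component $T$ is a torus of index $c$. The group $E/[E,E]$ is of multiplicative type, so
\begin{equation}\label{E}
H_1/(H^\circ)_1=[E,E],\qquad H/H_1=E/[E,E].
\end{equation}

\begin{lem}\label{group}
Let $H$ be a linear group with $c$ components over an algebraically closed field. Then $c$ kills both $\pi_0(H_1)$ and the group of $H$-invariant characters of $H_1$.
\end{lem}

\begin{proof}
The group $(H^\circ)_1$ is connected and has no nontrivial character. So we may replace $H$ by $E$, and $H_1$ by $[E,E]$. Let $T'$ be the subtorus $[E,T]$. The subgroup $T/T'$ is central of index $c$ in $E/T'$. Hence $x\mapsto x^c$, being the transfer, is a homomorphism $E/T'\to T/T'$. It follows that $[E,E]/T'$ is killed by $c$. This group is therefore finite and equal to $\pi_0([E,E])$.

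The norm $\nu=\prod_{\gamma\in E/T}\gamma$ is trivial on $T'$. If $\chi$ is an invariant character of $[E,E]$, then $\chi^c=\chi\circ\nu=1$ on $T'$. As $T'$ is connected, $\chi$ is trivial on $T'$, and so $\chi^c=1$.
\end{proof}

\begin{lem}\label{descent}
Let $Y$ be a standard homogeneous space over $K$ whose geometric stabilizer has $c$ components. If $n$ is prime to $c$, then every $\calA\in\Br_\nr(Y)[n]$ lies in $\phi^*(\Br(V)[n])$.
\end{lem}

\begin{proof}
Lift $\calA$ to $\alpha\in\HH^2(Y,\mu_n)$. Fix a geometric point with stabilizer $H$, and let $W=\overline G{}^\ssu/H_1$ be the fiber of $\phi$ through it. The group $\overline G{}^\ssu$ has trivial Picard group and only constant units. Hence $\Pic W=\widehat{H_1}$, and $\HH^1(W,\mu_n)=\widehat{H_1}[n]=0$ by Lemma \ref{group}.

After base change by the smooth surjective orbit map $\overline G\to\overline V$, the morphism $\phi$ becomes the projection $\overline G\times W\to\overline G$. By smooth base change, the sheaf $R^i\phi_*\mu_n$ is locally constant with stalk $\HH^i(W,\mu_n)$. It equals $\mu_n$ for $i=0$ and vanishes for $i=1$. As $V$ is connected, the Leray spectral sequence gives an exact sequence
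\[
\HH^2(V,\mu_n)\longrightarrow\HH^2(Y,\mu_n)\longrightarrow\HH^2(W,\mu_n).
\]
It remains to show that $\alpha|_W=0$.

The class $\calA|_W$ is unramified. By Theorem \ref{inputs}(1) it vanishes on the finite \'etale cover $\overline G{}^\ssu/(H_1)^\circ$ of $W$. This cover has degree prime to $n$ by Lemma \ref{group}, so $\calA|_W=0$. Thus $\alpha|_W$ lies in the subgroup $\Pic(W)/n=\widehat{H_1}/n$. Let $\chi\in\widehat{H_1}$ represent it.

The group $H$ preserves $W$, and acts on $\Pic W=\widehat{H_1}$ by conjugation, through $\pi_0(H)$. The connected group $\overline G$ acts trivially on $\HH^2(\overline Y,\mu_n)$, so $\chi$ is $H$-invariant modulo $n$. In additive notation, $c\chi\equiv\sum_{\gamma\in\pi_0(H)}\gamma\chi\pmod n$. The right side is an invariant character, and so is killed by $c$. Hence $c^2\chi\equiv0$ and $\chi\equiv0\pmod n$.
\end{proof}

If $V$ is a torsor of order $m$ under a semi-abelian variety $S$, then $V/S[m]$ is a trivial torsor under $S/S[m]\simeq S$. So there is a finite \'etale morphism $\psi\colon V\to S$, of degree a power of $m$, with
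\[
\psi(s+x)=ms+\psi(x).
\]
The next lemma is the semi-abelian analogue of what we need from \cite[Lemma 4.6]{CV}.

\begin{lem}\label{sab}
Let $S$, $V$ and $\psi$ be as above, and let $n\geq1$.
\begin{enumerate}
\item If $\calB\in\Br(S)[n]$, then $[n^2]^*\calB$ is the constant class $\calB(0)$.
\item If $n$ is prime to $m$, then $\psi^*\colon\Br(S)[n]\to\Br(V)[n]$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $\HH^*(\overline S,\Z/n)$ is the exterior algebra on $\HH^1$. So multiplication by an integer $a$ on $S$ acts on $\HH^i(\overline S,\mu_n)$ as $a^i$. The Hochschild--Serre filtration of $\HH^2(S,\mu_n)$ has graded pieces that are subquotients of $\HH^{2-i}(K,\HH^i(\overline S,\mu_n))$. The map $[n]^*$ kills the pieces with $i=1,2$. Hence $[n^2]^*$ takes values in the image of $\HH^2(K,\mu_n)$, and evaluating at $0$ gives (1).

In (2), $\psi^*$ is an isomorphism on all geometric cohomology groups with coefficients in $\mu_n$. It is therefore an isomorphism $\HH^2(S,\mu_n)\to\HH^2(V,\mu_n)$.
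\end{proof}

\subsection{Local points}
The following lemma moves a local point without changing the values of given Brauer classes. Note that $n$ need not be prime to $c$.

\begin{lem}\label{local}
Let $Y$ be a standard homogeneous space over a nonarchimedean local field $F$, whose geometric stabilizer has $c$ components. Let $P\in Y(F)$, $s\in S(F)$ and $n\ge1$. Then there is $R\in Y(F)$ such that
\[
\phi(R)=cn^2s+\phi(P)\quad\text{and}\quad\calA(R)=\calA(P)\ \text{ for all }\calA\in\Br_\nr(Y)[n].
\]
\end{lem}

\begin{proof}
Let $H$ be the stabilizer of $P$. Identify $Y$ with $G/H$, and $V$ with $S=G^\sab/M$, where $M=H/H_1$. Then $\phi(P)=0$. Let $T\subseteq E$ be as in \eqref{E}, let $i\colon T\to M$ be the natural map, and choose an embedding $j\colon T\to Q$ into a quasi-trivial torus. Put
\[
Y'=(G\times Q)/H^\circ,\qquad S'=(G^\sab\times Q)/(i,j)(T),
\]
where $H^\circ$ is embedded diagonally using $j$. Then $Y'$ is standard with connected stabilizer, and its quotient map is $\phi'\colon Y'\to S'$. The projections $f\colon Y'\to Y$ and $\lambda\colon S'\to S$ satisfy $\phi f=\lambda\phi'$. The base point $P'$ of $Y'$ satisfies $f(P')=P$ and $\phi'(P')=0$.

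We claim that $cs\in\lambda(S'(F))$. The group-theoretic transfer from $E(\overline F)$ to $T(\overline F)$ induces a homomorphism $t\colon M(\overline F)\to T(\overline F)$, by \eqref{E}. It is Galois-equivariant because it does not depend on a choice of coset representatives. The composite $i\circ t$ is multiplication by $c$. Lift $s$ to $g\in G^\sab(\overline F)$, and put $a_\sigma=\sigma g-g\in M(\overline F)$. Since $\HH^1(F,Q)=0$, there is $q\in Q(\overline F)$ with $j(t(a_\sigma))=\sigma q-q$ for all $\sigma$. Then
\[
\sigma(cg,q)-(cg,q)=(i,j)(t(a_\sigma)).
\]
So $(cg,q)$ defines a point $s'\in S'(F)$ with $\lambda(s')=cs$, as claimed.

The fiber of $\phi'$ over $n^2s'$ is elementary, so it has an $F$-point $R'$ by Theorem \ref{inputs}(2). Put $R=f(R')$. Then $\phi(R)=cn^2s$. For $\calA\in\Br_\nr(Y)[n]$, Lemma \ref{descent} applied to $Y'$ gives $f^*\calA=\phi'^*\calB$ with $\calB\in\Br(S')[n]$. By Lemma \ref{sab}(1),
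\[
\calA(R)=\calB(n^2s')=\calB(0)=\calA(P).\qedhere
\]
\end{proof}

The next lemma is what allows us to use the period in place of the index.

\begin{lem}\label{primetol}
Let $Y$ be a homogeneous space of a connected group $G$ over $K$, whose geometric stabilizer has $c$ components. Let $\ell$ be a prime not dividing $c\cdot\per(Y)$. Then there are a finite extension $K'/K$ of degree prime to $\ell$, an elementary homogeneous space $W$ over $K'$, and a morphism $W\to Y_{K'}$.
\end{lem}

\begin{proof}
Choose a finite Galois extension $L/K$ and $y\in Y(L)$, with stabilizer $H$. Enlarging $L$, we may assume that each geometric component of $H$ contains an $L$-point, and that each Galois conjugate of $y$ lies in $G(L)y$. Then $G_L/H^\circ\to Y_L$ is a Galois cover of degree $c$, and it is $G_L$-equivariantly isomorphic to each of its Galois conjugates. Hence $G_L/H^\circ\to Y$ is a Galois cover whose group commutes with $G$. This group is an extension of $\Gal(L/K)$ by a group of order $c$. An $\ell$-Sylow subgroup maps isomorphically onto $\Gal(L/K_1)$, for some $K_1$ of degree prime to $\ell$ over $K$. The quotient $\widetilde Y$ of $G_L/H^\circ$ by this Sylow subgroup is a homogeneous space of $G_{K_1}$ with connected geometric stabilizer. It is finite \'etale of degree $c$ over $Y_{K_1}$.

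Apply Lemma \ref{standard} to $\widetilde Y$. We obtain $Y'\to\widetilde Y$ and a morphism $\phi'\colon Y'\to V'$ with elementary fibers, where $V'$ is a torsor under a semi-abelian $K_1$-variety $S'$. The torsor $V'$ has a point over $K_1(\widetilde Y)$. By corestriction, $c[V']$ lies in the kernel of
\[
\HH^1(K_1,S')\longrightarrow\HH^1(K_1(Y),S').
\]
By Shapiro's lemma this map is $\HH^1(K,S'')\to\HH^1(K(Y),S'')$, where $S''=\Res_{K_1/K}S'$ is semi-abelian. Its kernel is therefore killed by $\per(Y)$. So $V'$ has order prime to $\ell$, and the fiber over $0$ of the associated map $V'\to S'$ has degree prime to $\ell$. Thus $V'$ has a point over an extension $K'/K_1$ of degree prime to $\ell$. Let $W$ be the fiber of $\phi'$ over that point.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $K=k(Z)$. By Lemmas \ref{formal}(1) and \ref{standard}, we may assume that $X_\eta$ contains a standard homogeneous space $Y$ of $G$ as a dense open subset. This replaces $c$ by a divisor, and keeps $G$ linear if it was. If the original group is commutative, we reduce differently. The original space is then a torsor under a quotient of that group, and we divide it by the unipotent part, which is a vector group. So in that case we may assume that $G=S$ and $Y=V$.

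The order $m$ of $V$ divides $\per(Y)$, so $mc\mid d^\infty$. Put $\theta=\psi\circ\phi\colon Y\to S$. Let $\calA_1,\dots,\calA_r\in\Br(X)[d^\perp]$ have orders $n_i$, where $n_i$ is a power of a prime $\ell_i\nmid d$. By Lemmas \ref{descent} and \ref{sab}(2),
\[
\calA_i|_Y=\theta^*\calB_i\qquad\text{for some }\calB_i\in\Br(S)[n_i].
\]

We spread these data out over a dense open $Z_0\subseteq Z$. We obtain an open subset $\calY\subseteq X$ that is smooth and surjective over $Z_0$, a semi-abelian scheme $\calS\to Z_0$, a $Z_0$-morphism $\theta=\psi\circ\phi\colon\calY\to\calS$, and classes $\calB_i\in\Br(\calS)[n_i]$ with $\theta^*\calB_i=\calA_i|_\calY$. We also spread out $G$, its action and its subgroup $G^\ssu$, and, over a finite \'etale cover, a stabilizer $H$ with its subgroups $H^\circ$ and $H_1$. After shrinking $Z_0$, every fiber $\calY_z$ is a standard homogeneous space with quotient map $\phi_z$, and its geometric stabilizer has $c$ components.

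For each $\ell_i$ we also spread out the field $K'$ of Lemma \ref{primetol} to a finite \'etale cover of $Z_0$ of degree prime to $\ell_i$. We spread out $W$ to a family of elementary homogeneous spaces over this cover, mapping to $\calY$. Theorem \ref{inputs}(2) then gives the following.
\begin{itemize}
\item[$(\dagger)$] For every finite place $v$ and every $z\in Z_0(k_v)$, the fiber $\calY_z$ has a point over an extension of $k_v$ of degree prime to $\ell_i$.
\end{itemize}

\emph{Step 1: $\calB_i$ is unramified on the $k$-variety $\calS$.} Let $v$ be a finite place such that $\calA_i$ vanishes on $X(F)$ for all finite $F/k_v$. Almost all places have this property. Let $x\in\calS(k_v)$ lie over $z\in Z_0(k_v)$. By $(\dagger)$ there is $P\in\calY_z(F)$ with $[F:k_v]$ prime to $\ell_i$. Multiplication by $mc$ on $\calS_z$ has degree prime to $\ell_i$. So after a further extension of degree prime to $\ell_i$, we have $x-\theta(P)=mcs$ for some $s\in\calS_z(F)$. Lemma \ref{local} with $n=1$ gives $R\in\calY_z(F)$ with $\theta(R)=x$. The image of $\calB_i(x)$ in $\Br(F)$ is then $\calA_i(R)=0$. Since $\calB_i(x)$ is $\ell_i$-primary, it vanishes. By Theorem \ref{harari}, $\calB_i\in\Br_\nr(\calS)$.

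Let $\beta_i$ be the pullback of $\calB_i$ by the zero section of $\calS$. By Step 1 it lies in $\Br_\nr(Z_0)[n_i]\subseteq\Br(Z)[d^\perp]$. We verify the hypothesis of Lemma \ref{criterion} for these classes. Let $C\subseteq\Br(X)[d^\infty]$ have order $n$, and put $N=n_1\cdots n_r$. Let $P$ lie in the dense subset $\calY(k_v)$ of $X(k_v)$, and put $z=\pi(P)$.

\emph{Step 2: finite places.} As $N$ is prime to $mcn$, there is an integer $u$ with $1+umcn^2\equiv0\pmod{N^2}$. Apply Lemma \ref{local} to $\calY_z$, with $s=u\,\theta(P)$. We get $R\in\calY_z(k_v)$ with $\calA(R)=\calA(P)$ for all $\calA\in C$, and with
\[
\theta(R)=(1+umcn^2)\,\theta(P)\in N^2\calS_z(k_v).
\]
By Lemma \ref{sab}(1), $\calA_i(R)=\calB_i(\theta(R))=\beta_i(z)$. This is \eqref{move}.

\emph{Step 3: infinite places.} If $v$ is complex, take $R=P$. Suppose that $v$ is real. If $d$ is even, then $\calA_i$ and $\beta_i$ have odd order and vanish at real points, so again $R=P$ works. If $G$ is linear, then $\calS_z$ is a real torus, hence a rational variety. By Step 1 the restriction of $\calB_i$ to $\calS_z$ is unramified, hence constant, and once more $R=P$ works. In the remaining case, $G=S$ and $Y=V$. The conclusion of Lemma \ref{local} then holds over any field with $R=n^2s+P$, by Lemma \ref{sab}(1). So the argument of Step 2 applies.
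\end{proof}

\section{Proofs of Theorems \ref{base} and \ref{counter}}

Both constructions use a bundle to discard unwanted local points of the base, an idea familiar from \cite{CPS} and \cite[\S6]{CV}. Here the fibers express the condition that a varying \'etale algebra splits a fixed Brauer class.

\begin{proof}[Proof of Theorem \ref{base}]
(1)$\Rightarrow$(2). Let $\{P_v\}\in X(\A)^B$. By (1) there is $\{z_v\}\in Z(\A)^{\Br(Z)[d^\perp]}$ with $z_v=\pi(P_v)$ at all finite places. If $d$ is even, the classes in $\Br(Z)[d^\perp]$ vanish at the infinite places. So $\{\pi(P_v)\}$ is itself orthogonal to them, and \eqref{formula} applies.

If $d$ is odd, then $X_\eta$ has a zero-cycle of odd degree. For infinite $v$ the compact set $\pi(X(k_v))$ is therefore dense in $Z(k_v)$, hence equal to it. Replace $P_v$ by a point above $z_v$ at each infinite place. The new adelic point is still orthogonal to $B[d^\infty]$, whose elements have odd order. Now apply \eqref{formula} to $B[d^\infty]$.

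(2)$\Rightarrow$(3) follows from Theorem \ref{main}.

(3)$\Rightarrow$(1). Suppose that (1) fails. Then $\dim Z>0$. Let $Z_0\subseteq Z$ be a dense affine open subset, embedded as a closed subvariety of affine space by coordinates $t_1,\dots,t_r$. The image of the projection in (1) is closed. So there are a nonempty finite set $\Sigma$ of finite places and nonempty open sets $U_v\subsetneq Z_0(k_v)$, for $v\in\Sigma$, such that no point of $Z(\A)^{\Br(Z)[d^\perp]}$ projects into $\prod_{v\in\Sigma}U_v$. Enlarge $\Sigma$ so that $d$ divides $|\Sigma|$. After shrinking the $U_v$, and translating and rescaling the coordinates by weak approximation in $k$, we may assume that
\[
U_v=\{z\in Z_0(k_v)\mid t_i(z)\in\calO_v\text{ for all }i\}.
\]
In particular $U_v$ is compact.

Let $\varpi\in k$ be a uniformizer at each $v\in\Sigma$. Let $\gamma\in\Br(k)$ have invariant $1/d$ at the places of $\Sigma$ and $0$ elsewhere, and let $W$ be a Severi--Brauer variety of class $\gamma$. Let $Z'\to Z_0$ be the disjoint union of the $r$ finite covers
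\[
f_i(x):=x^d+\varpi t_ix^{d-1}+\varpi=0 .
\]
Take $v\in\Sigma$ and $z\in Z_0(k_v)$. If $t_i(z)\in\calO_v$, then $f_i$ specializes to an Eisenstein polynomial. It defines a field of degree $d$, which splits $\gamma$. If $t_i(z)\notin\calO_v$, then the Newton polygon has a vertex at abscissa $d-1$, so $f_i$ has a root in $k_v$.

In particular $Z'$ is \'etale over a dense open $Z_1\subseteq Z_0$. Over $Z_1$, form the Weil restriction of $W\times Z'$ along $Z'\to Z_0$, and extend it to a fibration $\pi\colon X\to Z$. A fiber over $Z_1$ is a product of Weil restrictions of Severi--Brauer varieties. It is rational over any field over which it has a point, so it satisfies (ZC).

For $v\notin\Sigma$, every fiber over $Z_1(k_v)$ has a $k_v$-point. For $v\in\Sigma$, the fiber over $z\in Z_1(k_v)$ has a $k_v$-point if $z\in U_v$. If $z\notin U_v$, it maps to $W_{k_v}$, so its index is divisible by $d$. Points of the latter kind are Zariski dense, so $d\mid\ind(X_\eta)$. The diagonal map $W_{k(Z)}\to X_\eta$ shows that $\ind(X_\eta)=d$. By density and compactness, $\pi(X(k_v))=U_v$ for $v\in\Sigma$. Thus $X(\A)\neq\emptyset$, but no adelic point of $X$ is orthogonal to $\pi^*(\Br(Z)[d^\perp])$. So (3) fails.
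\end{proof}

For Theorem \ref{counter} we use the following consequence of Poitou--Tate duality \cite[Chapter IX, \S2]{NSW}. Let $\Phi$ be a finite Galois module over a number field $k'$, with Cartier dual $I$, and let $\Sigma$ be a finite set of finite places.
\begin{itemize}
\item[(PT)] A family $(a_v)\in\prod_{v\in\Sigma}\HH^1(k'_v,\Phi)$ comes from $\HH^1(k',\Phi)$ if and only if $\sum_{v\in\Sigma}\inv_v(a_v\cup\zeta_v)=0$ for every $\zeta\in\HH^1(k',I)$ that is trivial at all places outside $\Sigma$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: a Galois module.} We use a classical module; compare \cite[III.4.7]{Ser}. Put $q=\ell^2$. There is a Galois extension $L/k$ with group $\Delta=(\Z/q)^2$ in which some finite place $v_0$ has decomposition group $\Delta$. Indeed, take an odd prime $p$ that splits completely in $k(\mu_q)$. Adjoin to $k$ the subfield of degree $q$ of $\Q(\mu_p)$, and a cyclic extension of $\Q$ of degree $q$ in which $p$ is inert. The latter exists by the Grunwald--Wang theorem.

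Let $I$ be the augmentation ideal of $(\Z/q^2)[\Delta]$, and let $\Phi$ be its Cartier dual. Let $\Sigma\ni v_0$ be the finite set of places with noncyclic decomposition group. For a subgroup $\Delta'\subseteq\Delta$ we have
\[
\HH^1(\Delta',I)=\widehat{\HH}{}^0(\Delta',\Z/q^2)=\Z/|\Delta'|,
\]
and the restriction maps are the natural projections. Hence $q\in\Z/q^2$ inflates to a class $\xi\in\HH^1(k,I)$ that is trivial outside $\Sigma$ and has order $q$ at $v_0$. Also, by Chebotarev's theorem, a class in $\HH^1(k,I)$ that is trivial at almost all places vanishes over $L$. It therefore comes from the finite group $\HH^1(\Delta,I)$.

Let $J\subseteq\prod_{v\in\Sigma}\HH^1(k_v,\Phi)$ be the image of $\HH^1(k,\Phi)$, and put
\[
J_0=\{a\in\HH^1(k_{v_0},\Phi)\mid(a,0,\dots,0)\in J\}.
\]
The group $J_0$ is orthogonal to $\xi_{v_0}$. By local duality it has index at least $q\geq4$ in $\HH^1(k_{v_0},\Phi)$.

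\emph{Step 2: local conditions.} Choose a finite set $\Theta\subseteq\HH^1(k,\Phi)$ mapping onto $J$. Choose a finite place $v_1\notin\Sigma$ at which $\Phi$ is constant and every $b\in\Theta$ is trivial. For $v\in\Sigma$, let $D_v$ be a central simple $k$-algebra of degree $\ell$ ramified exactly at $v$ and $v_1$. Let $\Lambda$ be the set of pairs $(v,b)\in\Sigma\times\Theta$ such that either $v=v_0$ and $b_v\in J_0$, or $v\neq v_0$ and $b_v\neq0$.

For a field $F\supseteq k$ and $a\in\HH^1(F,\Phi)$, let $E_a$ be a torsor of class $a$. Call $a$ \emph{admissible} if the \'etale algebra of $E_{b-a}$ splits $D_v$ for all $(v,b)\in\Lambda$. Since $\Phi$ is a commutative $\ell$-group, all closed points of a nontrivial $\Phi$-torsor have degree divisible by $\ell$. By local class field theory, $a\in\HH^1(k_w,\Phi)$ is therefore admissible exactly when $a\ne b_w$ for all $(v,b)\in\Lambda$ with $w\in\{v,v_1\}$. Explicitly:
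\begin{itemize}
\item at $v_0$, the admissible classes are those outside $J_0$;
\item at $v\in\Sigma\setminus\{v_0\}$, the class $0$ is admissible, and no other class coming from $\HH^1(k,\Phi)$ is;
\item at $v_1$, the admissible classes are the nonzero ones;
\item at all other places, every class is admissible.
\end{itemize}
Note that $|\HH^1(k_{v_1},\Phi)|\geq|\Phi|\geq3$.

\emph{Step 3: the homogeneous space.} Let $W_v$ be the $\mathrm{PGL}_\ell$-torsor attached to $D_v$, viewed as a homogeneous space of $\GL_\ell$. It has a point over a field exactly when that field splits $D_v$. Put
\[
G^\circ=\prod_{(v,b)\in\Lambda}\Res_{E_b/k}\GL_\ell,\qquad W=\prod_{(v,b)\in\Lambda}\Res_{E_b/k}(W_v\times E_b).
\]
The group $\Phi$ acts on both through its action on the $E_b$. So $G=G^\circ\rtimes\Phi$ acts on $W$. The subgroup $G^\circ$ acts transitively, with a torus as geometric stabilizer. Hence the geometric stabilizer in $G$ is an extension of $\overline\Phi$ by a torus. Embed $G$ in some $\SL_n$, and put
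\[
Y=(\SL_n\times W)/G,\qquad Y'=(\SL_n\times W)/G^\circ,
\]
where $G$ acts diagonally. Then $Y$ is a homogeneous space of $\SL_n$ with the same geometric stabilizer, and $Y'\to Y$ is a $\Phi$-torsor.

We claim that the image of the evaluation map $Y(F)\to\HH^1(F,\Phi)$ is the set of admissible classes. A class $a$ is in the image exactly when the twist of $Y'$ by $a$ has an $F$-point. This twist is the quotient of $\SL_n^a\times W^a$ by the free action of $(G^\circ)^a$. Here $W^a$ and $(G^\circ)^a$ are obtained by replacing each $E_b$ by $E_{b-a}$, and $\SL_n^a$ is an $\SL_n$-torsor. Both $\SL_n$ and $(G^\circ)^a$ have trivial $\HH^1$ over $F$. So the twist has an $F$-point exactly when $W^a$ does, that is, when $a$ is admissible. In particular $Y(k_v)\ne\emptyset$ for all $v$.

\emph{Step 4: the obstruction.} For each of the finitely many $\zeta\in\HH^1(k,I)$ that are trivial outside $\Sigma$, the class $[Y']\cup\zeta\in\Br(Y)[q^2]$ vanishes on $Y(k_v)$ for $v\notin\Sigma$. It lies in $\Br(X)$ by Theorem \ref{harari}. Suppose that $\{P_v\}\in X(\A)$ is orthogonal to all these classes. By continuity we may assume that $P_v\in Y(k_v)$ for all $v$. Let $a_v\in\HH^1(k_v,\Phi)$ be the class of $P_v$. By (PT), $(a_v)_{v\in\Sigma}\in J$. Admissibility forces $a_v=0$ for $v\in\Sigma\setminus\{v_0\}$. Then $a_{v_0}\in J_0$, so $a_{v_0}$ is not admissible. This contradiction shows that $X(\A)^{\Br(X)[\ell^\infty]}=\emptyset$.

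\emph{Step 5: the index.} Let $r\in\{2,3\}$, and let $k'/k$ be an extension of degree $r$ in which every place of $\Sigma\cup\{v_1\}$ splits completely. In an abelian group with at least three elements, $0$ is a sum of $r$ nonzero elements. Apply this to $\HH^1(k_{v_0},\Phi)/J_0$ and to $\HH^1(k_{v_1},\Phi)$, and use the zero class at the other places of $\Sigma$. For each $v\in\Sigma\cup\{v_1\}$ we obtain admissible classes $a_w\in\HH^1(k'_w,\Phi)=\HH^1(k_v,\Phi)$, for $w\mid v$, with $\sum_{w\mid v}a_w=0$.

Since $v_0$ splits in $k'$, we have $\Gal(Lk'/k')=\Delta$. So a class in $\HH^1(k',I)$ that is trivial almost everywhere comes from $\HH^1(\Delta,I)$, and hence from $\HH^1(k,I)$. Such a class is orthogonal to $(a_w)$. By (PT), the family $(a_w)$ comes from some $a\in\HH^1(k',\Phi)$. This class is admissible over every completion of $k'$. By the Albert--Brauer--Hasse--Noether theorem it is admissible over $k'$, so $Y(k')\neq\emptyset$. Taking $r=2$ and $r=3$ gives $\ind(X)=1$.
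\end{proof}

\begin{example}\label{real}
The parity condition in Theorem \ref{main2} is needed because of the phenomenon discovered by Borovoi, Colliot-Th\'el\`ene and Skorobogatov \cite[\S1(vii)]{BCS}, whose construction we recall. Let $X$ be a nice model over $\Q$ of
\[
y^2=(x^2-3)(x-2),\qquad x_1^2+x_2^2+x_3^2+x_4^2=2-x.
\]
Let $E$ be the elliptic curve given by the first equation, and let $E'\to E$ be the isogeny obtained by adjoining $\sqrt{x-2}$. Then $X$ is birational to a torsor under $(\SL_1(D)\times E')/\mu_2$, where $D=(-1,-1)$. The generic fiber of this torsor over $E$ is an $\SL_1(D)$-torsor, and so has period $1$. As $E$ has period $1$, so does $X$.

Clearly $X(\A)\neq\emptyset$. Evaluate $(x-2,-1)=(x^2-3,-1)\in\Br(E)$ at local points with $y\neq0$. At an odd prime it vanishes, because $x-2$ has even valuation. At $2$, the first equation prevents $x$ from being a unit. So $x^2-3$ is a square times an element of $1+4\Z_2$, and the class vanishes again. At a real point of $X$ it is nonzero, because $x<2$. Thus $X\to\Spec\Q$ fails \Rd{} for every odd $d$, although $c=\per(X)=1$.
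\end{example}

\section{Applications}

We begin with examples of the fibers allowed in Theorem \ref{main}.

\begin{example}\label{exBZC}
Evaluation of Brauer classes respects rational equivalence, so (ZC) implies (BZC). This covers curves of genus one and del Pezzo surfaces of degree at least $4$; see \cite[\S4]{Nak}. Condition (BZC) also holds whenever $\Br(F)\to\Br(W_F)$ is surjective for all completions $F$. So it holds for all smooth complete intersections of dimension at least $3$ in projective space \cite[\S8.3]{CS}. Those of general type do not satisfy (ZC), by the theorem of Mumford and Roitman on zero-cycles.
\end{example}

\subsection{Geometrically rational surfaces}

\begin{proof}[Proof of Corollary \ref{surfaces}]
By \cite{Isk} and Lemma \ref{formal}(1), we may assume that $X_\eta$ is a del Pezzo surface or a conic bundle over a conic. For del Pezzo surfaces of degree at least $5$, apply Theorem \ref{main}.

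Suppose that $X_\eta$ is a del Pezzo surface of degree $e\leq4$. Its index divides $e$ and exceeds $1$. So $e$ is a prime power and $e\mid d^\infty$. As Nakahara does in degree $2$, take a general anticanonical pencil. It makes $X$ birational over $Z$ to a fibration over $Z\times\PP^1$ whose generic fiber is a curve of genus one. The base points give a zero-cycle of degree $e$ on this curve. So this fibration satisfies \Rd{} by Theorem \ref{main}. Since $\Br(Z\times\PP^1)=\Br(Z)$, we conclude by Lemma \ref{formal}.

Suppose that $X_\eta$ is a conic bundle over a conic. Its index divides $4$, so $d$ is even. Let $X'\to Z'$ be any fibration whose generic fiber is a conic, and let $\calA\in\Br(X')[d^\perp]$. The Brauer group of a conic consists of constant classes, so $\calA$ comes from some $\alpha\in\Br(k(Z'))[d^\perp]$. Lemma \ref{transfer}, applied to a zero-cycle of degree $2$, shows that $2\alpha\in\Br(Z')$. Hence $\alpha\in\Br(Z')$. Applying this twice shows that $\Br(Z)[d^\perp]\to\Br(X)[d^\perp]$ is surjective, which implies \eqref{formula}.
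\end{proof}

\subsection{Quotients of abelian varieties}

\begin{proof}[Proof of Corollary \ref{quotients}]
Put $K=k(Z)$, and embed $\Gamma$ in $\GL_{n,K}$. The action of $\Gamma$ on $Y$ is generically free. By Hilbert's Theorem 90, $(Y\times\GL_n)/\Gamma$ is stably birational to $Y/\Gamma$. By Lemma \ref{formal}(1), we may therefore assume that $\pi$ is a composite of fibrations $X\to Z'\to Z$ which, over $K$, is a compactification of
\[
(Y\times\GL_n)/\Gamma\longrightarrow\GL_n/\Gamma\longrightarrow\Spec K.
\]
The generic fiber of $X\to Z'$ becomes isomorphic to $Y$ over an extension of degree $|\Gamma|$. So it is a torsor under its Albanese variety, and its index divides $|\Gamma|\,m^{2\dim Y}$. By Theorem \ref{main2}, $X\to Z'$ satisfies \Rd.

Let $\calA\in\Br(Z')[d^\perp]$, and let $\alpha\in\Br(K)$ be its value at the identity coset of $\GL_n/\Gamma$. By Lemma \ref{transfer}, $\alpha\in\Br(Z)[d^\perp]$. The pullback of $\calA-\alpha$ to the rational variety $\GL_{n,K}$ is unramified and vanishes at the identity, so it is zero. By corestriction, $|\Gamma|$ kills $\calA-\alpha$. As this class has order prime to $d$, we get $\calA=\alpha$. Lemma \ref{formal}(2) completes the proof.
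\end{proof}

\end{document}
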